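\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\lot}{\otimes^{\mathbb L}}

\title{On the Morita and derived equivalences of\\ deformed preprojective algebras}
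\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the deformed preprojective algebras of connected non-Dynkin quivers without loops up to isomorphism, Morita equivalence and derived equivalence, for all values of the parameter. The last two classifications coincide, and are given by the reflection functors.
\end{abstract}

\section*{Introduction}

In \cite{CBH}, Crawley-Boevey and Holland attached an algebra $\Pi^\la(Q)$ to a quiver $Q$ and a weight $\la$. Its modules are parameterized by quiver varieties \cite{CB}, and for an extended Dynkin quiver it gives the noncommutative deformations of a Kleinian singularity. They also constructed reflection functors, which show that the Morita class of $\Pi^\la(Q)$ is constant on the Weyl group orbit of $\la$. The converse problem is to decide whether there are any other Morita equivalent pairs. Hodges solved it for the primitive quotients of $U(\mathfrak{sl}_2)$, which correspond to type $\widetilde{\mathsf A}_1$ \cite{Ho92}, and raised it for Kleinian singularities of type $\mathsf A$ \cite{Ho93}. Tikaradze \cite{Ti} solved it for generic parameters in type $\widetilde{\mathsf A}$, and for very generic parameters in the other extended Dynkin types. We know of no earlier classification for a wild quiver.

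In this paper we solve the problem for all connected non-Dynkin quivers without loops and all parameters, and we do the same for derived equivalences. Let $k$ be an algebraically closed field of characteristic zero. Let $Q$ be such a quiver, with vertex set $I$, root lattice $L=\bigoplus_{i\in I}\Z\al_i$ and Weyl group $W$. A parameter is an element $\la\in\Hom(L,k)$. The following operations preserve the Morita class of $\Pi^\la(Q)$:
\begin{itemize}
\item transport of $\la$ along an isomorphism $\sigma$ of the underlying graphs;
\item replacement of $\la$ by $c\la$ with $c\in k^\times$;
\item replacement of $\la$ by $w\la$ with $w\in W$.
\end{itemize}
The first two also preserve the isomorphism class. Our main result says that the list is complete.

\begin{fthm}[Theorems \ref{K0} + \ref{param} + \ref{main}]\label{fmain}
Let $Q$ and $Q'$ be connected non-Dynkin quivers without loops, and let $A=\Pi^\la(Q)$ and $A'=\Pi^{\la'}(Q')$.
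\begin{enumerate}
\item The group $K_0(A)$ is canonically $\Hom(L,\Z)$. The isomorphism $L\to L'$ induced by a derived equivalence from $A$ to $A'$ has the form $\pm\sigma w$, where $w\in W$ and $\sigma$ is an isomorphism of graphs.
\item The algebras $A$ and $A'$ are derived equivalent if and only if they are Morita equivalent, if and only if $\la'=c\,\sigma w\la$ for some $c\in k^\times$, $\sigma$ and $w$.
\item They are isomorphic if and only if $\la'=c\,\sigma\la$ for some $c\in k^\times$ and $\sigma$.
\end{enumerate}
\end{fthm}

The proof has two parts. First, we recover the lattice $L$, its bilinear form and the line $k\la$ from the derived category. This refines the trace method of Hodges \cite{Ho92}. It suffices for extended Dynkin quivers, but a wild root lattice can have isometries that do not preserve the roots (Remark \ref{extra}). So the second part recovers the real roots. For general $\la$ there are no finite dimensional modules, and the roots are invisible over $k$. A real root $\al$ becomes visible modulo a prime that divides $\la(\al)$, and the finiteness theorem for unit equations shows that enough roots arise in this way. Reduction modulo primes is also the tool of \cite{Ti}.

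Theorem \ref{fmain} covers all deformations of Kleinian singularities with regular parameter (Corollary \ref{klein}). Our argument needs infinitely many real roots, and we do not treat quivers with loops.

\section{Conventions and recollections}

Algebras and equivalences are $k$-linear unless another base ring is indicated. Modules are left modules, and $D(B)$ is the derived category of a dg algebra $B$. The dg algebras below come with idempotents $e_i$. A dg module is \emph{finite semi-free} if it is a finite iterated extension of shifts of the modules $Be_i$, split as graded modules.

A \emph{derived equivalence} from $A$ to $A'$ is a functor $X\lot_A-$, where $X$ and $Y$ are complexes of bimodules with $X\lot_AY\cong A'$ and $Y\lot_{A'}X\cong A$. By Rickard \cite{Ri}, one exists whenever the derived categories are equivalent.

We write $Z(A)$ for the center, $HH_\bullet$ and $HC_\bullet$ for Hochschild and cyclic homology, $\mathrm{can}:HH_n\to HC_n$ for the canonical map, and $\ch:K_0\to HC_{2n}$ for the Chern character \cite{Lo}.

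\begin{thm}[Keller \cite{Ke}, Armenta-Keller \cite{AK}]\label{inv}
A derived equivalence induces isomorphisms on $Z$, $HH_\bullet$ and $HC_\bullet$. They are compatible with the action of $Z$ on $HH_\bullet$, with $\mathrm{can}$, and with $\ch$. \hfill$\Box$
\end{thm}

\begin{thm}[Block \cite{Bl}]\label{block}
Let $B_0\subset B_1\subset\cdots$ be an exhaustive filtration of an algebra $B$, and assume that $HH_n(\gr B)=0$ for $n>N$. Then $HC_n(B_0)\to HC_n(B)$ is an isomorphism for $n\ge N$.
\end{thm}

\begin{proof}
In each positive weight, $HC_n(\gr B)$ embeds into $HH_{n+1}(\gr B)$ by Goodwillie's theorem (\cite[\S4.1]{Lo}). Hence the quotient of the cyclic complex of $B$ by that of $B_0$ has a filtration whose layers have no homology in degrees $\ge N$.
\end{proof}

\begin{thm}[Lang \cite{La}]\label{unit}
In a finitely generated integral domain of characteristic zero, the equation $x+y=1$ has only finitely many solutions in units. \hfill$\Box$
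\end{thm}

\section{Quivers and deformed preprojective algebras}\label{sQ}

Let $Q=(I,\Omega)$ be a finite connected quiver without loops that is not of Dynkin type. We call it \emph{wild} if it is not extended Dynkin. For $i\ne j$, let $-(\al_i,\al_j)$ be the number of edges between $i$ and $j$. Together with $(\al_i,\al_i)=2$, this defines a symmetric form on $L$, and we set $q(\beta):=(\beta,\beta)/2$. For $q(\beta)=1$ we have the reflection $s_\beta(\gamma):=\gamma-(\beta,\gamma)\beta$. The group $W$ is generated by the $s_i:=s_{\al_i}$, and acts on parameters by $w\la:=\la\circ w^{-1}$. We set $\la_i:=\la(\al_i)$.

Let $\Delta$ be the root system of the Kac-Moody algebra $\mathfrak g$ of $Q$, and let $\Delta^\re=W\{\al_i\}_{i\in I}$ be the infinite set of real roots. Every root has $q\le1$, with equality exactly for the real ones. Since $Q$ is connected, a $W$-stable subspace of $L\otimes\Q$ that contains a real root is the whole space.

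\begin{thm}[{Kac \cite[Theorem 4.3, Propositions 5.9 and 5.10]{Kac}}]\label{roots}
We have:
\begin{enumerate}
\item If $Q$ is wild, then there is $y\in L$ with positive coordinates such that $(y,\al_i)<0$ for all $i\in I$;
\item If $Q$ is extended Dynkin or has two vertices, then every $\beta\in L$ with $q(\beta)=1$ is a real root;
\item Let $\Sigma$ be a linearly independent set of roots such that every root lies in $\pm\Z_{\ge0}\Sigma$. Then $\Sigma=\pm w\{\al_i\}_{i\in I}$ for some $w\in W$. \hfill$\Box$
\end{enumerate}
\end{thm}

The double $\overline Q=(I,\overline\Omega)$ has an arrow $a^*$ opposite to each $a\in\Omega$. We set $\mu:=\sum_{a\in\Omega}(aa^*-a^*a)$, and identify $\la$ with $\sum_i\la_ie_i$.

\begin{defn}[Crawley-Boevey-Holland \cite{CBH}]
For a commutative ring $R$ and $\la\in\Hom(L,R)$, we set $\Pi^\la_R:=R\overline Q/(\mu-\la)$. Let $\Gamma^\la_R$ be the dg algebra obtained from $R\overline Q$ by freely adjoining a loop $\theta_i$ of degree $-1$ at each vertex, with $d\theta_i=e_i(\mu-\la)$. We have $H^0(\Gamma^\la_R)=\Pi^\la_R$. We omit $R$ when $R=k$.
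\end{defn}

Let $S$ be the span of the $e_i$, let $\mathsf E$ be the span of $\overline\Omega$, and let $\mathsf G$ be the span of $\overline\Omega$ and the $\theta_i$. Exchanging $a$ and $a^*$ identifies $\Gamma=\Gamma^\la_R$ with its opposite. Since $\Gamma$ is a tensor algebra over $S$, we have an exact sequence of dg bimodules
\begin{equation}\label{std}
0\to\Gamma\otimes_S\mathsf G\otimes_S\Gamma\to\Gamma\otimes_S\Gamma\to\Gamma\to0.
\end{equation}

\begin{thm}[\cite{EE,EG,CBEG,CBH}; see also \cite{CBK}]\label{basic}
Filter $A=\Pi^\la$ by the length of paths. We have:
\begin{enumerate}
\item The map $\Gamma^\la\to A$ is a quasi-isomorphism, and $\gr A=\Pi^0$;
\item There is an exact sequence of bimodules
\begin{equation}\label{res}
0\to A\otimes_SA\to A\otimes_S\mathsf E\otimes_SA\to A\otimes_SA\to A\to0,
\end{equation}
whose first map sends $1\otimes1$ to $\sum_{a\in\Omega}(a\,[a^*]+[a]\,a^*-a^*[a]-[a^*]\,a)$, where $[b]:=1\otimes b\otimes1$;
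\item The units of $Z(A)$ are the nonzero scalars.
\end{enumerate}
\end{thm}

\begin{proof}
For $\la=0$, the first assertion is the complete intersection property of \cite{EE,EG}. Give $\theta_i$ length two. Then $\gr\Gamma^\la=\Gamma^0$ has cohomology only in degree zero, and the general case follows. We obtain (\ref{res}) by tensoring (\ref{std}) with $A$ on both sides.

The center of $\Pi^0$ is $k$ if $Q$ is wild \cite[\S8.2]{CBEG}, and is the coordinate ring of a Kleinian singularity otherwise \cite{CBH}. Hence $\gr Z(A)\subset Z(\Pi^0)$ is a domain, and the units of $Z(A)$ lie in $Z(A)\cap S=k$.
\end{proof}

\begin{thm}[\cite{CBH,CB,Kac80}]\label{refl}
Let $\kappa$ be an algebraically closed field and let $\la\in\Hom(L,\kappa)$.
\begin{enumerate}
\item If $\la_i\ne0$, then $\Pi^\la_\kappa$ and $\Pi^{s_i\la}_\kappa$ are Morita equivalent, by a functor that acts on dimension vectors as $s_i$;
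\item If $\Pi^\la_\kappa$ has a nonzero finite dimensional module, then $\la$ vanishes on some root.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is \cite[Theorem 5.1]{CBH}. For the second, restrict the module to $Q$, and let $e$ be the projector onto an indecomposable summand. The dimension vector $\beta$ of this summand is a root by \cite{Kac80}. Since $e$ commutes with the arrows of $Q$, we have $\la(\beta)=\mathrm{tr}(e\mu)=0$.
\end{proof}

We shall use the following standard form of homotopy transfer.

\begin{lem}\label{transfer}
Let $B$ be a dg algebra over a field $\kappa$, let $\Gamma=\Gamma^\la_\kappa$, and let $M$ be a dg $B\otimes\Gamma$-module. Let $T=\bigoplus_iT_i$, where each $T_i$ is a finite semi-free $B$-module with a quasi-isomorphism $T_i\to e_iM$. Then $T$ has a structure of a dg $B\otimes\Gamma$-module such that $T\cong M$ in $D(B\otimes\Gamma)$.
\end{lem}

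\begin{proof}
Let $\iota:T\to M$ be the given map. Composition with $\iota$ is a quasi-isomorphism $\Hom_B(T_i,T_j)\to\Hom_B(T_i,e_jM)$. So for $a\in\overline\Omega$ we find a chain map $x_a$ and a homotopy $u_a$ with $a\iota-\iota x_a=\partial u_a$. Set $\theta:=\sum_i\theta_i$ and
$$r:=\theta\iota-\sum_{a\in\Omega}(au_{a^*}+u_ax_{a^*}-a^*u_a-u_{a^*}x_a).$$
Then $\partial r=\iota(\mu(x)-\la)$. Hence there are $h$ and $v$ with $\partial h=\mu(x)-\la$ and $r=\iota h+\partial v$. Let $a$ act on $T$ by $x_a$, and $\theta$ by $h$. The triple $(\iota,u,v)$ defines a morphism to $M$ from the resolution of $T$ given by (\ref{std}). It is a quasi-isomorphism because $\iota$ is.
\end{proof}

\section{The Grothendieck group and the parameter}\label{sK}

We set $A:=\Pi^\la(Q)$. For wild $Q$ this algebra is not noetherian, so Quillen's theorem on filtered rings \cite{Qu} does not apply to it. We adapt its proof.

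Let $B$ be a non-negatively graded algebra with $B_0=S$. A graded $B$-module is \emph{perfect} if it has a finite resolution by finite sums of grading shifts of the $Be_i$. By minimal resolutions, a bounded below module $M$ is perfect if and only if $\bigoplus_n\Tor^B_n(S,M)$ is finite dimensional. It is finitely presented if and only if $\Tor_0$ and $\Tor_1$ are finite dimensional. The next lemma is a form of Minamoto's coherence theorem \cite{Mi}.

\begin{lem}\label{coh}
Every finitely presented graded $\Pi^0$-module $M$ is perfect.
\end{lem}

\begin{proof}
By (\ref{res}), the groups $\Tor_\bullet(S,M)$ are the homology groups of the complexes
$$M_{n-1}\stackrel{f_n}{\longrightarrow}\mathsf E\otimes_SM_n\longrightarrow M_{n+1}\qquad(n\in\Z).$$
For $n\gg0$ we have $M_{n+1}=\mathrm{coker}\,f_n$. We must show that $f_n$ is injective for $n\gg0$.

Consider the quiver with vertex set $I\times\{0,1\}$ and an arrow $(i,0)\to(j,1)$ for each arrow $i\to j$ of $\overline Q$. The pair $N_n:=(M_{n-1},M_n)$ is a representation of it. Up to the signs of arrows, $f_n$ is the sum of the maps from each source to its neighbors. Thus, for $n\gg0$, we obtain $N_{n+1}$ from $N_n$ by applying the reflection functors of \cite{BGP} at all sources, then relabeling the vertices and changing signs. These functors kill the simple representations at the sources, and send every other indecomposable to an indecomposable. So $N_{n+1}$ has $\dim\ker f_n$ fewer indecomposable summands than $N_n$. This number can drop only finitely many times.
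\end{proof}

\begin{thm}\label{K0}
We have:
\begin{enumerate}
\item Every finitely generated projective $A$-module has a finite resolution by finite sums of the modules $Ae_i$;
\item The classes $[Ae_i]$ form a basis of $K_0(A)$, and their Chern characters form a basis of $HC_2(A)$;
\item The classes $[Ae_i\otimes e_jA]$ are linearly independent in $K_0(A\otimes A^\op)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\widetilde A\subset A[z]$ be the Rees algebra. We have $\widetilde A/z\widetilde A=\Pi^0$, so a perfect $\Pi^0$-module is perfect over $\widetilde A$.

We first show that a finitely presented graded $\widetilde A$-module $T$ killed by $z^N$ is perfect. The module $T/zT$ is perfect by Lemma \ref{coh}. Hence $zT$ is finitely presented, by the long exact sequence of $\Tor$. It is killed by $z^{N-1}$, and we conclude by induction on $N$.

Let $P=A^r\epsilon$ for an idempotent matrix $\epsilon$, and choose $N$ such that $z^N\epsilon$ has entries in $\widetilde A$. The submodules $M:=\widetilde A^rz^N\epsilon$ and $M':=\widetilde A^rz^N(1-\epsilon)$ of $\widetilde A^r$ intersect in zero. The quotient $\widetilde A^r/(M\oplus M')$ is finitely presented and killed by $z^N$, so it is perfect. Hence $M\oplus M'$ is perfect, and so is $M$. The functor $M\mapsto M/(z-1)M$ is exact on graded modules, and sends $M$ to $P$. This proves the first assertion.

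By (\ref{res}), Theorem \ref{block} applies to $A$ with $N=2$, and to $A\otimes A^\op$ with $N=4$. It gives $HC_2(A)=HC_2(S)$ and $HC_4(A\otimes A^\op)=HC_4(S\otimes S)$. The Chern characters of the primitive idempotents are bases of the right hand sides. The other two assertions follow.
\end{proof}

From now on, we fix a second algebra $A'=\Pi^{\la'}(Q')$ of the same kind, and mark its data by primes. We also fix a derived equivalence $F=X\lot_A-$ from $A$ to $A'$, with inverse $Y\lot_{A'}-$. Using Theorem \ref{K0}, we define an isomorphism $\phi:L\to L'$ by
\begin{equation}\label{phi}
[Ye'_j]=\sum_{i\in I}\phi_{ji}[Ae_i],\qquad\phi(\al_i):=\sum_{j\in I'}\phi_{ji}\al'_j.
\end{equation}
The inverse equivalence gives $\phi^{-1}$.

\begin{thm}\label{param}
The map $\phi$ is an isometry, and $\la'\circ\phi=c\la$ for some $c\in k^\times$.
\end{thm}

\begin{proof}
By (\ref{res}), we have $[A]=\sum_{i,j}(\al_i,\al_j)[Ae_i\otimes e_jA]$ in $K_0(A\otimes A^\op)$, and similarly for $A'$. The equivalence $M\mapsto Y\lot M\lot X$ between the derived categories of bimodules sends $A'$ to $A$, and $A'e'_j\otimes e'_lA'$ to $Ye'_j\otimes e'_lX$. The complex $e'_lX\cong\RHom_A(Ye'_l,A)$ has class $\sum_i\phi_{li}[e_iA]$. So $\phi$ is an isometry by Theorem \ref{K0} 3).

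Since $S$ is separable, we can compute $HH_\bullet(A)$ and $HC_\bullet(A)$ by the normalized mixed complex $(C_\bullet,b,B)$ relative to $S$. Set
$$\eta:=\sum_{a\in\Omega}a\otimes a^*\in C_1,\qquad\omega:=B\eta=\sum_{a\in\Omega}(1\otimes a\otimes a^*-1\otimes a^*\otimes a)\in C_2.$$
The resolution (\ref{res}) identifies $HH_2(A)$ with the set of elements of $\bigoplus_ie_iAe_i$ that commute with all arrows, that is, with $Z(A)$. There is a chain map from (\ref{res}) to the normalized bar resolution that sends the generator in degree two to $\sum_{a\in\Omega}([a|a^*]-[a^*|a])$, because $\mu\in S$ in $A$. Hence $HH_2(A)$ is the free $Z(A)$-module generated by $\omega$.

We have $b\eta=\la$, so $(\omega,\la)\in C_2\oplus C_0$ is a boundary in the cyclic complex. The cycle $(0,e_i)$ represents $\ch[Ae_i]$, up to a normalizing constant that is the same for all algebras and that we take to be $1$. Therefore
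\begin{equation}\label{period}
\mathrm{can}(\omega)=-\sum_{i\in I}\la_i\,\ch[Ae_i].
\end{equation}

By Theorem \ref{inv}, the inverse of $F$ sends $\omega'$ to a generator of the $Z(A)$-module $HH_2(A)$. This generator is $c\,\omega$ with $c\in k^\times$, by Theorem \ref{basic} 3). Applying (\ref{period}) to both algebras, we obtain $\sum_j\la'_j\,\ch[Ye'_j]=c\sum_i\la_i\,\ch[Ae_i]$. By Theorem \ref{K0} 2), this means $\la'\circ\phi=c\la$.
\end{proof}

\begin{rem}\label{extra}
Let $Q$ have vertices $1,2,3,4$, double edges $\{1,2\}$ and $\{3,4\}$, and a simple edge $\{2,3\}$. Then $\beta=\al_1-\al_3-\al_4$ satisfies $q(\beta)=1$, and the isometry $s_\beta$ sends $\al_1$ to $-\al_1+2\al_3+2\al_4$, which is not a root. Thus Theorem \ref{param} alone cannot exclude an equivalence with $\phi=s_\beta$.
\end{rem}

\section{Reduction modulo primes}\label{sp}

We keep $F$ and $\phi$ from \S\ref{sK}. For a dg module $E$ with finite dimensional total cohomology, we set $\udim E:=\sum_{i,n}(-1)^n\dim e_iH^n(E)\,\al_i$. We abbreviate $\Gamma^\la_R(Q)$ and $\Gamma^{\la'}_R(Q')$ to $\Gamma_R$ and $\Gamma'_R$.

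\begin{prop}\label{spread}
There is a finitely generated subring $R\subset k$, containing the values of $\la$ and $\la'$, with the following property. For every homomorphism from $R$ to a field $\kappa$, there is a $\kappa$-linear equivalence $F_\kappa:D(\Gamma_\kappa)\to D(\Gamma'_\kappa)$. If $E$ has finite dimensional total cohomology, then so does $F_\kappa E$, and $\udim F_\kappa E=\phi(\udim E)$.
\end{prop}

\begin{proof}
By Theorem \ref{basic} 1), we may regard $X$ and $Y$ as dg bimodules over $\Gamma_k$ and $\Gamma'_k$. By Theorem \ref{K0} 1), each $Xe_i$ and each $Ye'_j$ is quasi-isomorphic to a finite semi-free module. By Lemma \ref{transfer}, we may therefore assume that they are finite semi-free. The differentials of $X$ and $Y$ and the right actions of the generators are then given by finitely many matrices. So $X$ and $Y$ come from bimodules $X_R$ and $Y_R$ over some finitely generated $R$.

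The bimodules $X_R\otimes_{\Gamma_R}Y_R$ and $\Gamma'_R$ are finite semi-free as left modules. Tensoring on the right with (\ref{std}) gives finite semi-free bimodule resolutions of both. Over $k$ these resolutions are homotopy equivalent. A homotopy equivalence and its inverse, together with the two homotopies, involve finitely many coefficients, so they are defined over $R$ once we enlarge it. The same applies to $Y_R\otimes_{\Gamma'_R}X_R$ and $\Gamma_R$. Hence $X_\kappa$ and $Y_\kappa$ are mutually inverse for every $\kappa$, and we set $F_\kappa:=X_\kappa\lot-$.

Finally, $e'_jF_\kappa E\cong\RHom(Y_\kappa e'_j,E)$. The module $Y_\kappa e'_j$ is built from shifts of the $\Gamma_\kappa e_i$, with alternating multiplicities $\phi_{ji}$. This gives the last assertion.
\end{proof}

The next proposition uses the familiar principle that the only obstruction to deforming a simple object in a $2$-Calabi-Yau category is a trace (cf.\ \cite{Mu,CB}).

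\begin{prop}\label{lift}
Let $\kappa$ be an algebraically closed field of characteristic $p>0$, and let $\la\in\Hom(L,\kappa)$. Let $E\in D(\Gamma^\la_\kappa)$ have finite dimensional total cohomology, and assume that $\Hom(E,E)=\kappa$. If $\beta:=\udim E$ satisfies $q(\beta)=1$, then $\beta$ is a real root.
\end{prop}

\begin{proof}
A dg module structure on a finite $I\times\Z$-graded space $V$ is a triple $(\delta,x,h)$, consisting of the differential, the action of $\overline\Omega$ and the action of $\sum_i\theta_i$. Its components have degrees $1$, $0$, $-1$, and are subject to the vanishing of
$$\Phi_1:=\delta^2,\qquad\Phi_2:=([\delta,x_a])_{a\in\overline\Omega},\qquad\Phi_3:=\mu(x)-\la-[\delta,h].$$
All commutators are graded. By Lemma \ref{transfer} with $B=\kappa$, we may assume that $E$ is given by a triple $(0,x,h)$ on $V=H^\bullet(E)$. Taking the supertrace of $\Phi_3$ gives $\la(\beta)=0$.

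Let $\mathfrak a^n$ be the space of degree $n$ endomorphisms of $V$ that preserve the $I$-grading. Let $\mathfrak e^n$ be the space of families of degree $n$ maps along the arrows of $\overline Q$. For $y\in\mathfrak e^n$, set $\mu'(y):=\sum_{a\in\Omega}([x_a,y_{a^*}]+[y_a,x_{a^*}])$. By (\ref{std}), $\RHom(E,E)$ is computed, after adjusting the signs of the summands, by the complex
$$C^n:=\mathfrak a^n\oplus\mathfrak e^{n-1}\oplus\mathfrak a^{n-2},\qquad D(g,y,u):=(0,\,[g,x],\,\mu'(y)-[g,h]).$$
Pair the first summand of $C^n$ with the third summand of $C^{2-n}$, and vice versa, by the supertrace of the product. Pair the middle summands by $\sum_{a\in\Omega}\str(y_ay'_{a^*}-y_{a^*}y'_a)$. With suitable signs, this is a perfect pairing for which $D$ is self-adjoint up to sign. Hence $H^2(C)$ is dual to $H^0(C)=\kappa\cdot(1,0,0)$. In other words,
\begin{equation}\label{obs}
\text{a $2$-cocycle $(f_1,f_2,f_3)$ is a coboundary if and only if $\str f_3=0$.}
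\end{equation}

Let $\mathcal O$ be the ring of Witt vectors of $\kappa$. The vector $\beta$ is primitive, so it belongs to a basis of $L$. We lift $\la$ to $\widetilde\la\in\Hom(L,\mathcal O)$ so that $\widetilde\la(\beta)=0$ and the values on the other basis vectors are linearly independent over $\Q$. This is possible since the residue classes of $\mathcal O$ are uncountable. Then $\ker\widetilde\la=\Z\beta$.

We lift $V$ to a free $\mathcal O$-module, and solve the equations with parameter $\widetilde\la$ by successive approximation. Let $(\delta,x,h)$ be a lift of our triple such that $\Phi_j=p^nf_j$ for $j=1,2,3$, where $n\ge1$. We have the identities
$$[\Phi_1,x]=[\delta,\Phi_2],\qquad\mu'(\Phi_2)-[\Phi_1,h]=[\delta,\Phi_3],\qquad\str\,\Phi_3=-\widetilde\la(\beta)=0.$$
Since $\delta\equiv0$ modulo $p$, the reduction of $(f_1,f_2,f_3)$ is a $2$-cocycle, and its third component has supertrace zero. By (\ref{obs}) it is a coboundary. Changing the triple by $p^n\xi$ changes $(\Phi_1,\Phi_2,\Phi_3)$ by $p^nD\xi$ modulo $p^{n+1}$. So we can solve the equations modulo $p^{n+1}$, and in the limit over $\mathcal O$.

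Let $K$ be an algebraic closure of $\mathcal O[1/p]$. We have obtained a finite dimensional dg module over $\Gamma^{\widetilde\la}_K$ with dimension vector $\beta\ne0$. Its cohomology is a nonzero $\Pi^{\widetilde\la}_K$-module. By Theorem \ref{refl} 2), some root lies in $\ker\widetilde\la=\Z\beta$. Since roots satisfy $q\le1$, this root is $\pm\beta$.
\end{proof}

We call a set of real roots \emph{closed} if it contains $s_\beta\gamma$ whenever it contains $\beta$ and $\gamma$. A closed set is stable under $\beta\mapsto-\beta$. Since $\phi$ is an isometry, the set
$$\Psi:=\{\al\in\Delta^\re\mid\phi(\al)\in\Delta'^{\,\re}\}$$
is closed.

\begin{prop}\label{nonunit}
Let $R$ be as in Proposition \ref{spread}. If $\al\in\Delta^\re$ and $\la(\al)$ is not a unit of $R$, then $\al\in\Psi$.
\end{prop}

\begin{proof}
Choose a maximal ideal of $R$ that contains $\la(\al)$. Its residue field is finite, and we let $\kappa$ be an algebraic closure. For $\nu\in\Hom(L,\kappa)$, let $\Sigma(\nu)$ be the set of real roots that are dimension vectors of $\Pi^\nu_\kappa$-modules with endomorphism ring $\kappa$. Let $\overline\Sigma(\nu)$ be the smallest closed set containing it.

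We claim that every real root $\gamma$ with $\nu(\gamma)=0$ lies in $\overline\Sigma(\nu)$. We may assume that $\gamma$ is positive, and we use induction on its height, for all $\nu$ at once. If $\gamma=\al_i$, we use the one-dimensional module at $i$. Otherwise there is $i$ such that $s_i\gamma$ is a positive root of smaller height. If $\nu_i=0$, then $\al_i$ and $s_i\gamma$ lie in $\overline\Sigma(\nu)$, and hence so does $\gamma$. If $\nu_i\ne0$, then $s_i\gamma\in\overline\Sigma(s_i\nu)$, and this set equals $s_i\overline\Sigma(\nu)$ by Theorem \ref{refl} 1). The claim follows.

Now let $\nu$ be the reduction of $\la$. By the claim, it suffices to show that $\Sigma(\nu)\subset\Psi$. Let $M$ be a module with endomorphism ring $\kappa$ and $\udim M=\gamma\in\Sigma(\nu)$. Since $\Gamma_\kappa$ is concentrated in non-positive degrees, the endomorphism ring of $M$ in $D(\Gamma_\kappa)$ is also $\kappa$. Thus Proposition \ref{lift} applies to $F_\kappa M$, and shows that $\phi(\gamma)$ is a real root.
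\end{proof}

\section{Classification}

We retain the notation of \S\ref{sK} and \S\ref{sp}. This section proves the following theorem.

\begin{thm}\label{main}
For every derived equivalence from $A$ to $A'$, we have $\phi=\pm\sigma w$, where $w\in W$ and $\sigma$ is an isomorphism between the underlying graphs of $Q$ and $Q'$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $A$ and $A'$ are Morita equivalent;
\item $A$ and $A'$ are derived equivalent;
\item $\la'=c\,\sigma w\la$ for some $c\in k^\times$, $w\in W$ and graph isomorphism $\sigma$.
\end{enumerate}
The algebras are isomorphic if and only if the third condition holds with $w=1$.
\end{thm}

For an extended Dynkin quiver with extending vertex $0$, the algebra $\mathcal O^\la:=e_0\Pi^\la e_0$ is the deformation of the Kleinian singularity defined in \cite{CBH}. We call $\la$ \emph{regular} if it vanishes on no root of the Dynkin quiver $Q\setminus\{0\}$.

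\begin{cor}\label{klein}
For regular $\la$ and $\la'$, the algebras $\mathcal O^\la$ and $\mathcal O^{\la'}$ are Morita equivalent if and only if they are derived equivalent, if and only if $\la'=c\,\sigma w\la$ for some $c$, $\sigma$ and $w$.
\end{cor}

\begin{proof}
The algebra $\Pi^\la/\Pi^\la e_0\Pi^\la=\Pi^\la(Q\setminus\{0\})$ is finite dimensional. It is zero by the argument of Theorem \ref{refl} 2). Hence $\mathcal O^\la$ is Morita equivalent to $\Pi^\la$, as in \cite{CBH}.
\end{proof}

The main step is to show that $\Psi=\Delta^\re$. We prepare it by two lemmas on roots, and give the proof of Theorem \ref{main} last.

\begin{lem}\label{seq}
Let $\beta_0$ and $\beta_1$ be real roots with $m:=(\beta_0,\beta_1)\ge3$. Define $\beta_n$ for $n\in\Z$ by $\beta_{n+1}+\beta_{n-1}=m\beta_n$, and let $\xi>1$ be a root of $x^2-mx+1$. We have:
\begin{enumerate}
\item The $\beta_n$ are pairwise non-proportional real roots. A closed set that contains two consecutive ones contains all of them;
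\item $\beta_n=\xi^nv+\xi^{-n}v'$, where $v,v'\in L\otimes\Q(\xi)$ are linearly independent and $q(v)=q(v')=0$;
\item If $\gamma\in L$ is not orthogonal to both $\beta_0$ and $\beta_1$, then $|(\gamma,\beta_n)|\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction, $(\beta_n,\beta_{n+1})=m$ and $\beta_{n\pm1}=-s_{\beta_n}\beta_{n\mp1}$. The vectors $\beta_0$ and $\beta_1$ are independent because $m\ne\pm2$. Solving the recursion gives $v$ and $v'$, and they are isotropic because $q(\beta_n)=1$ for all $n$. This proves 1) and 2). The number $\xi$ is irrational, and $v$ and $v'$ are Galois conjugate. So $(\gamma,v)=0$ implies $(\gamma,v')=0$, which proves 3).
\end{proof}

\begin{lem}\label{dense}
Let $Q$ be wild and let $\al\in\Delta^\re$. If a quadratic form $\Theta$ on $L\otimes k$ vanishes on all real roots $\gamma$ with $|(\al,\gamma)|\ge3$, then $\Theta=0$.
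\end{lem}

\begin{proof}
Call a plane \emph{good} if it is not orthogonal to $\al$ and is spanned by two real roots whose product has absolute value at least $3$. By Lemma \ref{seq}, $\Theta$ vanishes on infinitely many lines of a good plane, and hence on the whole plane.

The orbit $W\al$ spans $L\otimes\Q$ and $W$ is infinite, so $W\al$ is infinite. For $y$ as in Theorem \ref{roots} 1), the numbers $(y,w\al)$ are therefore unbounded. Hence so are the numbers $(w^{-1}\al_i,\al)$ for some $i$. Thus there is a sequence $(\beta_n)$ as in Lemma \ref{seq} with $\beta_0=\al$.

Let $U$ be the set of real roots that are not orthogonal to both $\beta_0$ and $\beta_1$. The reflection in a root of $U$ preserves the span of $U$, and the reflection in any other real root preserves $U$ itself. So the span of $U$ is $W$-stable, and $U$ spans $L\otimes\Q$.

Let $\gamma,\gamma'\in U$, and set $\gamma'_n:=s_{\beta_n}\gamma'=\gamma'-(\gamma',\beta_n)\beta_n$. By Lemma \ref{seq} 3), the products of $\beta_n$ with $\al$, $\gamma$ and $\gamma'$ tend to infinity in absolute value. So do the products of $\gamma'_n$ with $\al$ and $\gamma$. Hence the planes $\langle\gamma,\beta_n\rangle$ and $\langle\gamma,\gamma'_n\rangle$ are good for $n\gg0$. The polar form of $\Theta$ thus vanishes at $(\gamma,\beta_n)$ and at $(\gamma,\gamma'_n)$, and therefore at $(\gamma,\gamma')$. Since $U$ spans, $\Theta=0$.
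\end{proof}

\begin{thm}\label{real}
We have $\phi(\Delta^\re)=\Delta'^{\,\re}$.
\end{thm}

\begin{proof}
By symmetry, it suffices to prove that $\Psi=\Delta^\re$. If $Q$ is extended Dynkin or has two vertices, then the same holds for $Q'$ because $\phi$ is an isometry, and Theorem \ref{roots} 2) applies. So we assume that $Q$ is wild and $\#I\ge3$.

Suppose that $\al\in\Delta^\re\setminus\Psi$. We have $\la(\al)\ne0$ by Proposition \ref{nonunit}. Define a quadratic form on $L\otimes k$ by
$$\Theta(x):=q\bigl(\la(\al)x-\la(x)\al\bigr)=\la(\al)^2q(x)-\la(x)\bigl(\la(\al)(\al,x)-\la(x)\bigr).$$

Let $\gamma$ be a real root with $(\al,\gamma)\ge3$. We apply Lemma \ref{seq} to $\beta_0=\al$ and $\beta_1=\gamma$, and embed $\Q(\xi)$ in $k$. Then
$$\la(\beta_n)=a\xi^n+b\xi^{-n},\qquad\text{where }a:=\la(v),\ b:=\la(v').$$
Assume that $ab\ne0$. Whenever $\la(\beta_n)$ is a unit of $R$, the pair
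$$\bigl(a\xi^n/\la(\beta_n),\ b\xi^{-n}/\la(\beta_n)\bigr)$$
solves the unit equation in $R[\xi^{\pm1},a^{\pm1},b^{\pm1}]$. The ratio of its two entries is $(a/b)\xi^{2n}$, so distinct $n$ give distinct solutions. By Theorem \ref{unit}, only finitely many $\la(\beta_n)$ are units. By Proposition \ref{nonunit}, two consecutive $\beta_n$ lie in the closed set $\Psi$. Hence $\al=\beta_0\in\Psi$, a contradiction.

Therefore $ab=0$. This means that the kernel of $\la$ on the plane $\langle\al,\gamma\rangle$ is an isotropic line. That line is spanned by $\la(\al)\gamma-\la(\gamma)\al$, so $\Theta(\gamma)=0$. Since $\Theta(-\gamma)=\Theta(\gamma)$, Lemma \ref{dense} gives $\Theta=0$. Thus $q$ is a product of two linear forms over $k$, and has rank at most two.

Since $Q$ is wild, $q$ is indefinite. So the quotient of $L\otimes\mathbb R$ by the radical is a plane of signature $(1,1)$. The vectors with $q>0$ in this plane form two convex cones, and any two vectors in the same cone have positive product. The simple roots have $q>0$ and pairwise non-positive products. Hence $\#I\le2$, contrary to our assumption.
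\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\gamma_j:=\phi^{-1}(\al'_j)$ for $j\in I'$. These are linearly independent real roots by Theorem \ref{real}. For $j\ne l$ we have $q(\gamma_j-\gamma_l)\ge2$, so $\gamma_j-\gamma_l$ is not a root. Hence the subalgebra $\mathfrak g_1\subset\mathfrak g$ generated by the Cartan subalgebra and the root spaces $\mathfrak g_{\pm\gamma_j}$ has a triangular decomposition, and its weights lie in $\pm\sum_j\Z_{\ge0}\gamma_j$. It is stable under the standard lifts of the reflections $s_{\gamma_j}$. By Theorem \ref{real}, every real root is conjugate to some $\gamma_j$ under the group that these reflections generate. So $\mathfrak g_1$ contains all real root spaces, and $\mathfrak g_1=\mathfrak g$.

By Theorem \ref{roots} 3), we have $\{\gamma_j\}_j=\pm w^{-1}\{\al_i\}_i$ for some $w\in W$. Then $\sigma:=\pm\phi w^{-1}$ is an isometry that matches the simple roots. It is therefore an isomorphism of graphs, which proves the first assertion.

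Together with Theorem \ref{param}, this shows that 2) implies 3). It is clear that 1) implies 2). To see that 3) implies 1), note that reversing an arrow $a$ is compensated by $a\mapsto a^*$, $a^*\mapsto-a$, and that multiplying all $a\in\Omega$ by $c$ rescales the parameter. So $\sigma$ and $c$ do not change the isomorphism class. If $\la_i\ne0$, then $s_i$ does not change the Morita class by Theorem \ref{refl} 1). If $\la_i=0$, then $s_i\la=\la$.

Finally, suppose that the equivalence comes from an isomorphism of algebras. Then $[Y]=[A]$ in $K_0(A)$, so $\sum_j\phi_{ji}=1$ for every $i$ by (\ref{phi}). Thus $\phi(\al_i)$ is a root of height one, that is, a simple root. Hence $\phi$ is itself an isomorphism of graphs, and Theorem \ref{param} gives 3) with $w=1$. We have already seen the converse.
\end{proof}

\end{document}
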